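# The L¹-Stokes semigroup from a local energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binz and Gaudin proved that, on a bounded $C^{1,\alpha}$ domain, the no-slip Stokes operator generates a compact analytic semigroup on $L^1/\nabla W^{1,1}$, but no $C_0$-semigroup on solenoidal $L^1$. We give a short proof of both statements from the $L^2$ theory and classical estimates for stationary problems. The $L^\infty$ theorem of Abe and Giga, on which the original proof rests, is not assumed: we derive it from one local energy estimate. We also show that the resolvent on solenoidal $L^1$ has norm of exact order $\lambda^{-1}\log\lambda$.

## 1. Results

Let $d\ge2$ and $0<\alpha\le1$. Let $\Omega\subset\mathbb R^d$ be a bounded $C^{1,\alpha}$ domain with boundary $\Gamma$ and outer normal $n$. Functions are complex valued and are extended by zero outside $\Omega$. The dot product is bilinear. Put
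$$L^q_\sigma=\Big\{u\in L^q(\Omega;\mathbb C^d):\int u\cdot\nabla\psi=0\ \text{ for all }\psi\in C^1(\overline\Omega)\Big\},\qquad X=L^1(\Omega;\mathbb C^d)/\nabla W^{1,1}(\Omega).$$
Thus $L^q_\sigma$ consists of the divergence-free fields with zero normal trace. Let $\iota:L^1_\sigma\to X$ send $u$ to its class $[u]$. Consider the relation
$$-\Delta u+\nabla\pi=g\ \text{ in }\mathcal D'(\Omega),\qquad u\in W^{1,1}_0\cap L^1_\sigma,\quad \pi\in L^1,\quad g\in L^1.\tag{1}$$
The Stokes operator on $X$ is defined by $\tilde A[u]=[g]$ whenever (1) holds. The Stokes operator on $L^1_\sigma$ is defined by $A_1u=g$ whenever (1) holds with $g\in L^1_\sigma$. We shall see that both are well defined.

**Theorem A.**

1. The operator $-\tilde A$ generates a bounded, compact, analytic $C_0$-semigroup of angle $\pi/2$ on $X$.
2. The map $\iota$ is a continuous injection with dense range, and the semigroup leaves $\iota(L^1_\sigma)$ invariant.
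3. If (1) holds, then $u\in W^{1+s,q}$ and $\pi\in W^{s,q}$ for all $q\ge1$ and $0<s<1$ with $(d-1+s)q<d$.

**Theorem B.** The operator $A_1$ is closed and densely defined, and $\sigma(A_1)\subset(0,\infty)$. There are $c,C>0$ such that, for all large $\lambda>0$,
$$c\log\lambda\le\|\lambda(\lambda+A_1)^{-1}\|_{L^1_\sigma\to L^1_\sigma}\le C\log\lambda .$$
In particular, $-A_1$ does not generate a $C_0$-semigroup.

### Previous work

Theorem A is the main theorem of Binz and Gaudin [BiG, Theorem 1.2 and §3.3]. Part 3, with $s=1-\varepsilon$ and $q=p'$, gives their description of $D(\tilde A)$ by the spaces $W^{2-\varepsilon,p'}$, $d/p<\varepsilon<1$. Theorem B without the logarithmic bounds is [BiG, Theorem 1.1]; their upper bound is $C_\varepsilon\lambda^\varepsilon$.

I know of no other proof of these theorems. The proof in [BiG] uses sun-dual semigroups, the space of measures modulo gradients of BV functions, and three substantial results:

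- the $L^\infty$ theory of Abe–Giga [AG], Abe–Giga–Hieber [AGH] and Geng–Shen [GS2];
- the $H^\infty$-calculus, fractional domains and $L^1$ smoothing estimates of Breit–Gaudin [BrG];
- the half-space counterexample of Desch–Hieber–Prüss [DHP].

The first carries the main difficulty, since the resolvent bound on $X$ is dual to the one on $L^\infty_\sigma$. In [AG] it is obtained by blow-up and a half-space uniqueness theorem. In [AGH], [GS2] and the recent [Sh] it is obtained by localizing $L^q$ resolvent estimates with $q>d$ and nonzero divergence, such as those of [GS1], together with separate estimates for the pressure.

### What is new

None of these three results is used here, nor is any resolvent or semigroup estimate outside $L^2$.

- Section 3 proves the $L^\infty$ estimate by testing the equation with $\eta\bar u$, where $\eta$ is a cutoff. It needs no half-space problem, Fourier multipliers or compactness argument.
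- Section 4 deduces Theorem A from the symmetry of the $L^2$ resolvent. It needs no sun duals, BV functions or functional calculus. A reader who quotes the $L^\infty$ estimate, as [BiG] does, can omit Section 3 from the proof of Theorem A.
- Section 5 proves non-generation with an explicit test field. This also gives the sharp rate, which appears to be new.

### Classical facts used

Let $V=H^1_0\cap L^2_\sigma$. Fix $\theta\in(0,\pi)$ and let $\Sigma_\theta=\{0\}\cup\{|\arg\lambda|\le\theta\}$. Constants may depend on $\Omega$ and $\theta$, but never on $\lambda$. We have
$$|\lambda a+b|\ge c\,(|\lambda|a+b)\qquad(a,b\ge0,\ \lambda\in\Sigma_\theta).\tag{2}$$
Hence, by the Lax–Milgram lemma, for $f\in L^2$ there is a unique $u=S_\lambda f\in V$ such that
$$\lambda u-\Delta u+\nabla p=f\quad\text{for some }p\in L^2.\tag{3}$$
Moreover $\|S_\lambda f\|_{H^1}\le C\|f\|_2$ and $\int S_\lambda f\cdot g=\int f\cdot S_\lambda g$.

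We quote three facts from the stationary Schauder theory of $C^{1,\alpha}$ domains. In the first two, $x\in\overline\Omega$ and $0<t\le1+\operatorname{diam}\Omega$.

**(F1)** If $(u,p)\in V\times L^2$ solves $-\Delta u+\nabla p=g\in L^\infty$, then $u\in C^1(\overline\Omega)$, $p\in C(\overline\Omega)$, and
$$|\nabla u(x)|\le Ct^{-d/2}\|\nabla u\|_{L^2(B(x,t))}+Ct\|g\|_{L^\infty(B(x,t))}.$$
See [GM], and also [CD1, Theorem 1.4] and [GX, §4].

**(F2)** If $\phi\in H^1$ is a weak solution of $\Delta\phi=g\in L^\infty$, $\partial_n\phi=0$, then $\phi\in C^1(\overline\Omega)$. If $g=0$ in $B(x,t)$, then
$$|\nabla\phi(x)|\le Ct^{-d/2}\|\nabla\phi\|_{L^2(B(x,t))}.$$
See [L, Chapter 5].

**(F3)** The stationary Stokes system has a Green function. That is, for $y\in\Omega$ there is $(G,\Pi)(\cdot,y)\in W^{1,1}_0\times L^1$ with $-\Delta_xG+\nabla_x\Pi=\delta_yI$ and $\operatorname{div}_xG=0$. It satisfies
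$$|\nabla_xG(x,y)|+|\Pi(x,y)|\le C|x-y|^{1-d}.$$
See [CD2, §7] for $d\ge3$ and [CK, §3] for $d=2$.

Let $Q$ be the orthogonal projection of $L^2$ onto $\nabla H^1$; its kernel is $L^2_\sigma$. If $F\in C^1(\overline\Omega)$ vanishes on $\Gamma$, then by (F2)
$$QF=\nabla\phi,\qquad \Delta\phi=\operatorname{div}F,\qquad\partial_n\phi=0,\qquad\phi\in C^1(\overline\Omega)\cap H^2_{\rm loc}(\Omega).\tag{4}$$
We fix a real field $\xi\in C_c^\infty(\mathbb R^d)$ with $\xi\cdot n\ge1$ on $\Gamma$. We use the divergence theorem for fields in $C(\overline\Omega)$ with integrable divergence.

## 2. The spaces and the stationary problem

**Lemma 1.** The space $X$ is a Banach space, and
$$\|[g]\|_X=\sup\Big\{\Big|\int g\cdot f\Big|:f\in L^\infty_\sigma,\ \|f\|_\infty\le1\Big\}.\tag{5}$$
The contraction $\iota$ is injective and has dense range. The space $C^\infty_{c,\sigma}$ of divergence-free test fields is dense in $L^1_\sigma$.

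*Proof.* The subspace $\nabla W^{1,1}$ is closed by Poincaré's inequality. Its annihilator is $L^\infty_\sigma$, since $C^1(\overline\Omega)$ is dense in $W^{1,1}$. The Hahn–Banach theorem gives (5).

By (4), every $h\in C_c^\infty(\Omega)$ splits as $h=h_0+\nabla\phi$ with $h_0\in L^\infty_\sigma$ and $\phi\in C^1(\overline\Omega)$. Thus $[h]=\iota h_0$, and $\iota$ has dense range. A field in $L^1_\sigma\cap\nabla W^{1,1}$ annihilates both $h_0$ and $\nabla\phi$, for every $h$, so it is zero.

Finally, let $u\in L^1_\sigma$ and let $\Phi_t$ be the flow of $\xi$. The fields $u_t=(\det D\Phi_t)(D\Phi_t)^{-1}\,u\circ\Phi_t$ are divergence free on $\mathbb R^d$, because $\int u_t\cdot\nabla\psi=\int u\cdot\nabla(\psi\circ\Phi_{-t})=0$. For $t>0$ they are supported in $\Phi_{-t}(\overline\Omega)\subset\Omega$, and they tend to $u$ in $L^1$ as $t\downarrow0$. Now mollify. ∎

**Lemma 2.** For each $g\in L^1$ exactly one $u=Sg$ satisfies (1). The operator $S$ is bounded from $L^q$ to $W^{1,q}$ for $1\le q\le\infty$, and its kernel in $L^1$ is $\nabla W^{1,1}$. Part 3 of Theorem A holds.

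*Proof.* Put $(u,\pi)=\int(G,\Pi)(\cdot,y)g(y)\,dy$. Then (F3) and Young's inequality give existence and boundedness.

For uniqueness, let $(u,\pi)$ solve (1) with $g=0$, and let $v=S_0h$ with $h\in C_c^\infty(\Omega)$. By (F1), $\nabla v$ and the pressure of $v$ are bounded, so the equation for $v$ can be tested with $u\in W_0^{1,1}$. Cutting off and mollifying $v$ gives test fields whose gradients converge boundedly and almost everywhere to $\nabla v$. So the equation for $u$ can be tested with $v$. Hence $\int h\cdot u=\int\nabla v:\nabla u=0$, and $u=0$.

It follows that $Sg=0$ exactly when $g=\nabla\pi$ with $\pi\in L^1$, that is, when $g\in\nabla W^{1,1}$.

For part 3, by Minkowski's inequality it suffices to bound $K=(\nabla_xG,\Pi)(\cdot,y)$ in $W^{s,q}$, uniformly in $y$. The $L^q$ bound follows from (F3). Let $\ell(x)=\operatorname{dist}(x,\Gamma\cup\{y\})$. Since $K$ is biharmonic in $\Omega\setminus\{y\}$, interior estimates give
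$$|K(x)-K(x')|\le C|x-y|^{1-d}\,|x-x'|/\ell(x)\qquad\text{if }|x-x'|\le\ell(x)/2 .$$
Use this bound, or the one with $x$ and $x'$ exchanged, where it applies. Elsewhere use $|K(x)|+|K(x')|$. This yields
$$\iint_{\Omega\times\Omega}\frac{|K(x)-K(x')|^q}{|x-x'|^{d+sq}}\,dx\,dx'\le C\int_\Omega|x-y|^{(1-d)q}\,\ell(x)^{-sq}\,dx .$$
The hypothesis implies $sq<1$, so $\int_{\Omega\cap B(y,t)}\ell^{-sq}\le Ct^{d-sq}$. The shell $t/2\le|x-y|<t$ therefore contributes at most $Ct^{\,d-(d-1+s)q}$. The exponent is positive, so the sum over dyadic shells is bounded. ∎

## 3. The $L^\infty$ estimate

**Proposition 3.** For $\lambda\in\Sigma_\theta$ and $f\in L^\infty_\sigma$,
$$(1+|\lambda|)\|S_\lambda f\|_\infty+(1+|\lambda|)^{1/2}\|\nabla S_\lambda f\|_\infty\le C\|f\|_\infty .$$

We estimate the energy on balls $N$ times larger than the natural length $|\lambda|^{-1/2}$. The pressure term in the energy identity equals an integral over $\Gamma$. Because $\Gamma$ has codimension one, this integral gains a factor $N^{-1/2}$ and can be absorbed.

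Some ingredients are borrowed. Abe and Giga [AG] observed that the boundary vorticity controls the pressure. A large ratio of scales is used in [AGH], and boundary averages of $\nabla u$ are used in [GS2]. The next lemma combines Rellich's identity, as used in [JK], with the usual duality argument for Green functions.

**Lemma 4.** Let $F\in C^1(\overline\Omega)$ vanish on $\Gamma$. Then
$$\|QF\|^2_{L^2(\Gamma)}\le C\|F\|_2\big(\|F\|_2+\|\operatorname{div}F\|_2\big),\tag{6}$$
$$|QF(x)|\le C\operatorname{dist}(x,\operatorname{supp}F)^{-d}\,\|F\|_1\qquad(x\in\overline\Omega\setminus\operatorname{supp}F).\tag{7}$$

*Proof.* We may take $F$ real. With $\phi$ as in (4), the field $|\nabla\phi|^2\xi-2(\xi\cdot\nabla\phi)\nabla\phi$ has normal component at least $|\nabla\phi|^2$ on $\Gamma$. Its divergence is
$$|\nabla\phi|^2\operatorname{div}\xi-2\sum_{i,j}\partial_i\xi_j\,\partial_i\phi\,\partial_j\phi-2(\xi\cdot\nabla\phi)\operatorname{div}F .$$
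The divergence theorem and $\|\nabla\phi\|_2\le\|F\|_2$ give (6).

Let $2t=\operatorname{dist}(x,\operatorname{supp}F)$ and $h\in C_c^\infty(\Omega\cap B(x,t))$. By (F2), $|Qh|\le Ct^{-d/2}\|h\|_2$ on $\operatorname{supp}F$. Since $\int QF\cdot h=\int F\cdot Qh$, we get $\|QF\|_{L^2(B(x,t))}\le Ct^{-d/2}\|F\|_1$. A second use of (F2) gives (7). ∎

*Proof of Proposition 3.* Let $(u,p)$ solve (3). Then $u=S(f-\lambda u)$, so Lemma 2 and finitely many Sobolev embeddings show that $u$ is bounded. By (F1), $u\in C^1(\overline\Omega)$ and $p\in C(\overline\Omega)$. By interior regularity, $u\in H^2_{\rm loc}$ and $p\in H^1_{\rm loc}$. Put
$$r=(1+|\lambda|)^{-1/2},\qquad U=|u|+r|\nabla u|\ \text{ on }\overline\Omega,$$
and normalize so that $r^2\|f\|_\infty=1$. We must show that $U\le C$.

**Step 1: a local bound.** We claim that
$$U(x)\le C+Cr^{-d/2}\|U\|_{L^2(B(x,r))}\qquad(x\in\overline\Omega).\tag{8}$$
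For $y\in\overline\Omega$ and $0<t\le r$, apply (F1) with $g=f-\lambda u$, and compare $u(y)$ with the mean of the Lipschitz function $u$ over $B(y,t)$. This gives
$$U(y)\le Ct^{-d/2}\|U\|_{L^2(B(y,t))}+C\frac tr\Big(1+\sup_{B(y,t)}U\Big).$$
The supremum is removed by a standard choice of point. Assume $U(x)>0$, put $\rho(y)=1-|y-x|/r$, and let $y$ maximize $\rho^{d/2}U$ on $\overline\Omega\cap\overline{B(x,r)}$. Take $t=\varepsilon r\rho(y)$ with $\varepsilon\le1/2$. On $B(y,t)$ we have $\rho\ge\rho(y)/2$, hence $U\le2^{d/2}U(y)$. For a small fixed $\varepsilon$ the supremum is therefore absorbed into the left side. Multiplying by $\rho(y)^{d/2}$ and using $U(x)\le\rho(y)^{d/2}U(y)$ proves (8).

**Step 2: the energy inequality.** Let $N\ge2$ and $R=Nr$, and suppose for now that $R\le1$. Then $r^2|\lambda|\ge3/4$. Until $N$ is fixed, constants are independent of $N$. Define the finite number
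$$M=1+\sup_{z\in\mathbb R^d}R^{-d/2}\|U\|_{L^2(B(z,R))}.$$
Fix $z$. Choose $\eta\in C_c^\infty(B(z,2R))$ with $0\le\eta\le1$, $\eta=1$ on $B(z,R)$ and $|\nabla\eta|\le C/R$. Put $F=\eta\bar u$. Since $\operatorname{div}F=\nabla\eta\cdot\bar u$,
$$\|F\|_1\le CR^dM,\qquad\|F\|_2+R\|\operatorname{div}F\|_2\le CR^{d/2}M.\tag{9}$$
Testing (3) with $F$ gives
$$\lambda\int\eta|u|^2+\int\eta|\nabla u|^2=\int f\cdot F-\int\big((\nabla\eta\cdot\nabla)u\big)\cdot\bar u+\int p\operatorname{div}F .$$
Multiply by $r^2$ and use (2):
$$c\int_{B(z,R)}U^2\le CR^d\big(M+N^{-1}M^2\big)+r^2\Big|\int p\operatorname{div}F\Big|.\tag{10}$$

**Step 3: the pressure term is a boundary integral.** Let $\nabla\phi=QF$, and define $Y\in C(\overline\Omega)$ by
$$Y_j=p\,\partial_j\phi-\sum_i(\partial_ju_i-\partial_iu_j)\,\partial_i\phi .$$
The matrix in parentheses is antisymmetric and $\operatorname{div}u=0$. Therefore
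$$\operatorname{div}Y=p\,\Delta\phi+(\nabla p-\Delta u)\cdot\nabla\phi=p\operatorname{div}F+(f-\lambda u)\cdot\nabla\phi .$$
The last term has integral zero, because $f,u\in L^\infty_\sigma$. This is the only place where we use that $f$ is solenoidal. Since $\partial_n\phi=0$, the pressure does not appear in $Y\cdot n$. The divergence theorem gives
$$r^2\Big|\int p\operatorname{div}F\Big|\le Cr\int_\Gamma U\,|QF|.\tag{11}$$

**Step 4: the boundary integral is small.** The set $\Gamma$ is a finite union of Lipschitz graphs. So its intersection with a ball of radius $t$ has area at most $Ct^{d-1}$, and for $t\ge R$ it can be covered by $C(t/R)^{d-1}$ balls of radius $R$.

Let $B$ be any ball of radius $R$. Square (8), integrate over $\Gamma\cap B$, and use Fubini's theorem:
$$\int_{\Gamma\cap B}U^2\le CR^{d-1}+\frac Cr\int_{2B}U^2\le CNR^{d-1}M^2.\tag{12}$$
Let $\Gamma_1=\Gamma\cap B(z,4R)$, and let $\Gamma_k=\{x\in\Gamma:2^kR\le|x-z|<2^{k+1}R\}$ for $k\ge2$. Then
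$$\|U\|_{L^2(\Gamma_k)}\le CN^{1/2}(2^kR)^{\frac{d-1}2}M,\qquad\|QF\|_{L^2(\Gamma_k)}\le C\,2^{-kd}(2^kR)^{\frac{d-1}2}M .$$
The first bound follows from (12) by covering. For $k=1$ the second follows from (6), (9) and $R\le1$. For $k\ge2$ it follows from (7) and (9), which give $|QF|\le C2^{-kd}M$ on $\Gamma_k$. By the Cauchy–Schwarz inequality,
$$r\int_\Gamma U|QF|\le CrN^{1/2}R^{d-1}M^2\sum_{k\ge1}2^{-k}\le CN^{-1/2}R^dM^2 .$$

**Conclusion.** Insert this in (11) and (10), and take the supremum over $z$. Since $M\ge1$, we obtain
$$M^2\le CM+CN^{-1/2}M^2.\tag{13}$$
Fix $N$ so large that $CN^{-1/2}\le1/2$. Then $M\le C$, and (8) gives $U\le C+CN^{d/2}M\le C$.

It remains to treat the case $Nr>1$ for this fixed $N$. Then $\|U\|_2\le C\|f\|_2\le CN^2$, and (8) again gives $U\le C$. ∎

## 4. Proof of Theorem A

By Lemmas 1 and 2, $J[g]=[Sg]$ defines a bounded injective operator on $X$. It is compact, because the embedding $W^{1,1}\subset L^1$ is compact. The definition of $\tilde A$ says exactly that $\tilde A=J^{-1}$. So $\tilde A$ is well defined and closed. Its domain contains $\iota(C^\infty_{c,\sigma})$, which is dense by Lemma 1.

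Let $\lambda\in\Sigma_\theta$ and $g\in L^2$. By (3), $(\lambda+\tilde A)[S_\lambda g]=[g]$. Thus $\lambda+\tilde A=(I+\lambda J)\tilde A$ has dense range, and by the Fredholm alternative it has a bounded inverse. For $f\in L^\infty_\sigma$ we have $S_\lambda f\in L^\infty_\sigma$, so (5) and Proposition 3 give
$$\Big|\int S_\lambda g\cdot f\Big|=\Big|\int g\cdot S_\lambda f\Big|\le\frac{C}{1+|\lambda|}\,\|[g]\|_X\|f\|_\infty .$$
By (5) and the density of $L^2$ in $L^1$,
$$\|(\lambda+\tilde A)^{-1}\|_{X\to X}\le\frac C{1+|\lambda|}\qquad(\lambda\in\Sigma_\theta).$$
Since $\theta<\pi$ is arbitrary, $-\tilde A$ generates a bounded analytic $C_0$-semigroup of angle $\pi/2$ [EN, Theorem II.4.6]. An analytic semigroup whose generator has compact resolvent is compact [EN, Theorem II.4.29]. Analyticity also gives
$$e^{-t\tilde A}X\subset D(\tilde A)\subset\iota(L^1_\sigma)\qquad(t>0),$$
which proves the invariance. The remaining assertions are in Lemmas 1 and 2. ∎

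## 5. Proof of Theorem B

By Lemmas 1 and 2, $S$ restricts to a compact injective operator on $L^1_\sigma$, and $A_1$ is its inverse. So $A_1$ is closed, and its domain contains the dense set $C^\infty_{c,\sigma}$. Its spectrum consists of eigenvalues. These are also eigenvalues of $\tilde A$, hence positive by Section 4. On $L^2_\sigma$ we have $(\lambda+A_1)^{-1}=S_\lambda$.

### The lower bound

As in [BiG], we rescale at a boundary point. We then test with truncations of the shear flow $(1-e^{-x_d})e_1$. This shows that a fixed amount of $L^1$ mass lies in each of about $\log\lambda$ dyadic shells.

Choose coordinates so that $0\in\Gamma$ and $n(0)=-e_d$. Put
$$m=\lambda^{\alpha/(2d+6)},\qquad D=\sqrt\lambda\,\Omega-m^{-d}e_d .$$
For large $\lambda$, the part of $\sqrt\lambda\,\Omega$ in $B(0,4m)$ is the region above the graph of a function bounded by $C\lambda^{-\alpha/2}m^{1+\alpha}\le Cm^{-d-1}$. Hence, within $B(0,3m)$, the domain $D$ contains $\{x_d\ge0\}$ and does not meet $\{x_d\le-2m^{-d}\}$.

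Write $\nabla^\perp=e_1\partial_d-e_d\partial_1$. Fix a nonzero $\zeta\ge0$ in $C_c^\infty(B(0,1)\cap\{x_d>0\})$, and put $h=\nabla^\perp\zeta$. Let $v\in H^1_0(D)$ solve $v-\Delta v+\nabla p=h$, $\operatorname{div}v=0$ in $D$, and extend $v$ by zero. Then $\|v\|_{H^1}\le\|h\|_2$, and by scaling
$$\|\lambda(\lambda+A_1)^{-1}\|\ge\|v\|_1/\|h\|_1.\tag{14}$$
The slab $Z=\{|x'|<2m,\ -2m^{-d}<x_d<0\}$ has volume at most $C/m$, and $v$ vanishes on its lower face. Therefore
$$\int_Z|v|+\int_{|x'|<2m}|v(x',0)|\,dx'\le\int_Z\big(|v|+|\nabla v|\big)\le Cm^{-1/2}.\tag{15}$$

Let $\psi(t)=t-1+e^{-t}$ for $t\ge0$, and $\psi(t)=0$ for $t<0$. Choose $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. For $1\le k\le m$ put
$$\chi_k=\chi(\cdot/k),\qquad W_k=\nabla^\perp\big(\chi_k\,\psi(x_d)\big).$$
Since $\psi(0)=\psi'(0)=0$, the field $W_k$ is Lipschitz. It is divergence free and has compact support in $D$.

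In $\{x_d>0\}$, the fields $W_k$, $\nabla W_k$ and $\nabla^2W_k$ are bounded uniformly in $k$. Indeed, the derivatives of $\psi$ are bounded there, and $\psi$ itself is at most $2k$ on $\operatorname{supp}\chi_k$ and always comes with a derivative of $\chi_k$. Likewise $\nabla(x_1\chi_k)$ is uniformly bounded on $\mathbb R^d$.

In the upper half of $B(0,k)$ we have $W_k=(1-e^{-x_d})e_1$, so $W_k-\Delta W_k=e_1$. Consequently
$$E_k=W_k-\Delta W_k-\nabla(x_1\chi_k)\qquad(x_d>0)$$
is uniformly bounded and vanishes unless $k\le|x|\le2k$.

Test the equation for $v$ with $W_k$, integrate by parts in $\{x_d>0\}$, and subtract the identity $\int v\cdot\nabla(x_1\chi_k)=0$. The result is
$$\int h\cdot W_k=\int_{x_d>0}v\cdot E_k-\int_Zv\cdot\nabla(x_1\chi_k)-\int_{\mathbb R^{d-1}}v(x',0)\cdot\partial_dW_k(x',0^+)\,dx' .$$
The left side equals $-\int\zeta e^{-x_d}$, a nonzero constant. By (15), the last two terms are $O(m^{-1/2})$. Hence, for large $\lambda$,
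$$\int_{k\le|x|\le2k}|v|\ge c>0\qquad(1\le k\le m).$$
Summing over $k=1,2,4,\dots$ gives $\|v\|_1\ge c\log m$. With (14), this is the lower bound.

If $-A_1$ generated a $C_0$-semigroup, then $\lambda(\lambda+A_1)^{-1}$ would stay bounded as $\lambda\to\infty$. So it does not generate one.

### The upper bound

Repeat the proof of Proposition 3 with an arbitrary $f\in L^\infty$. The only change is an extra term $r^2|\int f\cdot\nabla\phi|\le\|QF\|_1$ on the right of (11). Using $\|QF\|_2\le\|F\|_2$ on $B(z,4R)$ and (7) outside it, we find
$$\|QF\|_1\le CR^dM\log(2/R)\le CR^dM\log(2+|\lambda|).$$
So the term $CM$ in (13) becomes $CM\log(2+|\lambda|)$, and
$$\|\lambda S_\lambda f\|_\infty\le C\log(2+|\lambda|)\,\|f\|_\infty .$$
By the symmetry of $S_\lambda$, we get $\|\lambda S_\lambda g\|_1\le C\log(2+|\lambda|)\|g\|_1$ for $g\in L^2$. Since $L^2_\sigma$ is dense in $L^1_\sigma$, the upper bound follows. ∎
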